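\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[theo]{Remark}

\title{Elimination ideals and B\'ezout relations of optimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elimination, Nullstellensatz, degree bounds, affine variety}

\begin{document}

\begin{abstract}
Let $k$ be a field and let $f_1,\dots,f_s\in k[x_1,\dots,x_m,y_1,\dots,y_r]$ have degrees $d_1\ge\dots\ge d_s$. Denote by $Y$ the closure of the projection of their zero set to the $x$-space. For every $c$ we determine the least $D$ such that the polynomials $\phi(x)=\sum g_jf_j$ with $\deg g_jf_j\le D$ always define $Y$ outside a set of codimension greater than $c$. In particular $D=d_s\prod_{i=1}^{r+c-1}d_i$ if $2\le c\le m$ and $s\ge r+c$. The theorem of Galligo and Jelonek is a part of the case $c=0$. We also prove sharp bounds of this kind on an arbitrary affine variety.
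\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field with algebraic closure $\K$, and let $I=(f_1,\dots,f_s)\subset k[x,y]$, where $x=(x_1,\dots,x_m)$, $y=(y_1,\dots,y_r)$ and $n=m+r$. Assume that the degrees $d_j=\deg f_j$ satisfy $d_1\ge\dots\ge d_s\ge1$. The elimination ideal $I\cap k[x]$ defines the closure $Y\subset\K^m$ of the projection of $V(I)$. Galligo and Jelonek \cite{gj} proved that for infinite $k$ and $m=\dim V(I)+1$ it contains a non-zero polynomial $\sum g_jf_j$ with $\deg g_jf_j\le d_sd_1\cdots d_r$. One such polynomial only places $Y$ in a hypersurface. Here we find the degree at which B\'ezout relations define $Y$ itself, for any $m$ and up to any given codimension.

For $\nu\ge1$ put
$$B_\nu=\prod_{i=1}^{\min(\nu,s)}d_i,\qquad N_\nu=d_s\prod_{i=1}^{\min(\nu,s)-1}d_i,\qquad \mu_\nu=d_s+\sum_{i=1}^{\min(\nu,s-1)}(d_i-1),$$
and for $\nu\le0$ put $B_\nu=N_\nu=1$. Thus $N_\nu\le B_\nu\le N_{\nu+1}$. Let $W\subset\K^m$ be an irreducible variety of codimension $c$ which is not contained in $Y$, and let
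\begin{equation}\label{table}
D=\begin{cases}
N_{r+1}&\text{if } c=0<m,\\
B_{r+1}&\text{if } c=1<m,\\
N_{r+c}&\text{if } c\ge2,\\
\max(N_n,\mu_n)&\text{if } c=m\le1.
\end{cases}
\end{equation}
We show that there are $g_j\in k[x,y]$ and $\phi\in k[x]$, not identically zero on $W$, such that

(a) $\deg g_jf_j\le D$,

(b) $\phi=\sum_{j=1}^s g_jf_j$.

\noindent Each value in \eqref{table} is the least possible, for all $m\ge 0$, $r\ge1$, $s\ge2$ and all degrees (Theorem \ref{sharp}). The first line contains the theorem of \cite{gj}, and it needs only $I\cap k[x]\ne0$, whatever the dimension of $V(I)$. For $c=m$ we obtain equations of $Y$. The first three lines are special cases of Theorem \ref{main}, which holds on any affine variety, with the bound multiplied by the degree of the variety. For example, on a variety of dimension $e$ and degree $\delta$ on which the projection is not constant, relations of degree $\delta d_1^{\,e}$ define the closure of the projection.

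The closest earlier results are the following. Jelonek \cite{jel} treated elimination down to one variable. The parametric Nullstellensatz of D'Andrea, Krick and Sombra \cite{dks} gives one non-zero $\phi$ for any $m$, with separate bounds in $x$ and in $y$. For $r+1$ polynomials of degree $d$ these are $(r+1)d^{r+1}$ and $d^{r+1}$. The case $m=0$ of \eqref{table} is the sharp Nullstellensatz, due to Koll\'ar \cite{kol} for $d_s\ge3$ and to Li, Meng, Su and Zhu \cite{lmsz} in general. For $d_s\ge3$, the case $c=m$ on the affine space can also be extracted from Brownawell's product form \cite{br} of Koll\'ar's theorem. The methods of \cite{kol,br,lmsz} require a Cohen--Macaulay ambient ring. Theorem \ref{main} does not.

Section 2 builds on Jelonek's use of the Perron theorem and on the deformation of coordinates in \cite{gj}. The new step is to perform both in one family over a discrete valuation ring, in such a way that a prescribed point stays outside the limit. Section 3 proves the last line of \eqref{table} by adapting the Koszul complex method of \cite{lmsz}. One question remains open, on varieties which are not arithmetically Cohen--Macaulay; see Remark \ref{open}.

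\section{Main Result}

Let $\pi:\K^n\to\K^m$ be the projection $(x,y)\mapsto x$. Let $X\subset\K^n$ be an irreducible variety of dimension $e$ and degree $\delta$, whose ideal is generated by polynomials over $k$. We start with two tools. The first is the Perron theorem on a variety \cite[Theorem 3.3]{jel}, whose short proof we include.

\begin{theo}[Perron Theorem]\label{perron}
Let $L\supset\K$ be a field and let $\Psi_1,\dots,\Psi_{e+1}\in L[x,y]$ satisfy $\deg\Psi_i\le a_i$, where $a_i\ge1$. Assume that the ideal of relations between the $\Psi_i$ on $X$ is generated by a non-zero $\Phi\in L[T_1,\dots,T_{e+1}]$. If $T_i$ has weight $a_i$, then the weighted degree $\omega$ of $\Phi$ is at most $\delta a_1\cdots a_{e+1}$.
\end{theo}

\begin{proof}
The polynomials of weighted degree at most $j$, taken modulo $\Phi$, embed in the space of polynomial functions of degree at most $j$ on $X$. So, if $H(z)$ is the Hilbert series of the projective closure of $X$, then
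$$\frac{1-z^\omega}{(1-z)\prod_i(1-z^{a_i})}\le H(z)\qquad(0<z<1).$$
Multiply by $(1-z)^{e+1}$ and let $z\to1$. We get $\omega/\prod a_i\le\delta$.
\end{proof}

\begin{lem}\label{comb}
Let $\mathcal Z$ be a finite family of closed subsets of $\K^n$. There are polynomials $F_i=f_i+\sum_{j>i}\alpha_{ij}f_j$, $1\le i\le s$, $\alpha_{ij}\in\K$, with the following property. If $Z\in\mathcal Z$, $0\le i\le s$, and $C\subset Z\cap V(F_1,\dots,F_i)$ is an irreducible variety not contained in $V(I)$, then $\dim C\le\dim Z-i$.
\end{lem}

\begin{proof}
Suppose that $F_1,\dots,F_{i-1}$ are chosen. Together with $f_i,\dots,f_s$ they generate $I\K[x,y]$. Hence on each component of $Z\cap V(F_1,\dots,F_{i-1})$ not contained in $V(I)$, some $f_j$ with $j\ge i$ is non-zero. A general $F_i$ is non-zero on all these finitely many components.
\end{proof}

We first consider at most $e+1$ equations. In the next theorem $X$ may be a point, and the list of equations may be empty.

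\begin{theo}\label{point}
Let $G_1,\dots,G_l\in\K[x,y]$, where $0\le l\le e+1$, $\deg G_i\le a_i$ and $a_1\ge\dots\ge a_l\ge1$. Let $p\in\K^m$ lie outside the closure of $\pi(X\cap V(G_1,\dots,G_l))$, and put $D=\delta a_1\cdots a_l$. Then there are $h_i\in\K[x,y]$ and $\phi\in\K[x]$ with $\phi(p)=1$ such that

(a) $\deg\phi\le D$ and $\deg h_i\le D-a_i$,

(b) $\phi=\sum_{i=1}^l h_iG_i$ on $X$.
\end{theo}

\begin{proof}
We may take $p=0$. By the Nullstellensatz there is $\psi\in\K[x]$ with $\psi(0)=1$ and $\psi=\sum H_iG_i$ on $X$, with no control of the degrees. Fix an integer $M\ge0$ with $M\ge\deg H_i$ for all $i$. Let $\OO=\K[t]_{(t)}$ and $L=\K(t)$. In the domain $L[X]=L\otimes_\K\K[X]$ consider the elements
$$(v_1,\dots,v_{l+n})=(t^{-M}G_1,\dots,t^{-M}G_l,\ x_1,\dots,x_m,\ ty_1,\dots,ty_r).$$
Since $t^MH_i\in\OO[x,ty]$, the identity
\begin{equation}\label{unit}
1=(1-\psi)+\sum_i(t^MH_i)(t^{-M}G_i)
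\end{equation}
expresses $1$ as a polynomial in the $v_j$ over $\OO$ with no constant term.

Let $u$ be a new variable and let $A=\OO[u,uv_1,\dots,uv_{l+n}]\subset L[X][u]$, graded by the powers of $u$. Each $A_j$ is a finitely generated torsion-free, hence free, $\OO$-module. Thus $A/tA$ has the same Hilbert function as $L\otimes_\OO A$. The latter is a domain with fraction field $L(X)(u)$, so $\dim A/tA=e+1$. By \eqref{unit}, a power of $u$ lies in the ideal $(uv_1,\dots,uv_{l+n})A$. Hence there are $\K$-linear combinations $\Psi_1,\dots,\Psi_{e+1}$ of the $v_j$ such that $u\Psi_1,\dots,u\Psi_{e+1}$ is a system of parameters of $A/tA$. After row reduction we may assume that $\Psi_i$ involves only the $v_j$ with $j\ge i$. Then
$$\Psi_i=\ell_i(x)+t\ell_i'(y)+t^{-M}G_i^*,$$
where $\ell_i,\ell'_i$ are linear forms over $\K$ and $G_i^*$ is a $\K$-linear combination of the $G_j$ with $j\ge i$. Putting $a_i=1$ for $i>l$, we have $\deg\Psi_i\le a_i$ for all $i$.

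For large $j$ we have $A_j=\sum_i u\Psi_iA_{j-1}+tA_j$, and the last term can be dropped by Nakayama's lemma. So $A$ is finite over $\OO[u\Psi_1,\dots,u\Psi_{e+1}]$. This has two consequences. First, $L(\Psi_1,\dots,\Psi_{e+1})$ has transcendence degree $e$ over $L$. Hence the relations between the $\Psi_i$ are generated by one non-zero polynomial $\Phi$, which we take primitive in $\OO[T_1,\dots,T_{e+1}]$. Second, $u$ satisfies a homogeneous integral equation
$$u^\rho+\sum_{j=1}^\rho\Omega_j(u\Psi)\,u^{\rho-j}=0,$$
where $\Omega_j\in\OO[T]$ is a form of degree $j$. Thus $1+\sum\Omega_j$ is a relation between the $\Psi_i$. By Gauss's lemma $\Phi$ divides it in $\OO[T]$. Therefore $\Phi(0)$ is a unit of $\OO$, and we normalize $\Phi(0)=1$.

By Theorem \ref{perron}, $\Phi$ has weighted degree at most $D$. Expand $\Phi(\Psi)=0$ and collect the terms which contain some $G_i^*$. We obtain
$$\Phi\big(\ell(x)+t\ell'(y)\big)=\sum_{i=1}^l\tilde h_iG_i\quad\text{in }L[X],$$
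with $\tilde h_i\in L[x,y]$ and $\deg\tilde h_i\le D-a_i$. Develop all coefficients in Laurent series in $t$ and take the coefficient of $t^0$. Since $\Phi$ has coefficients in $\OO$, the left side gives $\phi=\Phi|_{t=0}(\ell(x))$. This polynomial depends only on $x$, has degree at most $D$, and satisfies $\phi(0)=1$.
\end{proof}

From now on we assume that $f_s$ is not identically zero on $X$, and $Y$ denotes the closure of $\pi(X\cap V(I))$. Let $E_D$ be the space of all $\phi\in k[x]$ of degree at most $D$ which are equal on $X$ to some $\sum g_jf_j$ with $g_j\in k[x,y]$ and $\deg g_jf_j\le D$. Its elements vanish on $Y$. Since $E_D$ is obtained by sums and intersections of vector subspaces of $k[x,y]$, its formation commutes with extension of scalars. So in the proofs of upper bounds we may assume that $k=\K$.

\begin{theo}\label{main}
Let $W\subset\K^m$ be an irreducible variety not contained in $Y$. Let $\nu=e-\dim W$, and let $c$ be the codimension of $X\cap\pi^{-1}(W)$ in $X$ (infinite if this set is empty). Put
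$$D=\delta N_{\nu+1}\ \text{ if }c=0,\qquad D=\delta B_\nu\ \text{ if }c=1,\qquad D=\delta N_\nu\ \text{ if }c\ge2.$$
Then there are $g_j\in k[x,y]$ and $\phi\in k[x]$, not identically zero on $W$, such that

(a) $\deg\phi\le D$ and $\deg g_jf_j\le D$,

(b) $\phi=\sum_{j=1}^sg_jf_j$ on $X$.
\end{theo}

\begin{proof}
Put $\lambda=\nu+1$ if $c=0$, and $\lambda=\nu$ otherwise. Suppose first that $\lambda\le0$. If $W\subset\overline{\pi(X)}$, then $\nu\ge0$, so $\nu=\lambda=0$ and $c\ge1$. But $\nu=0$ forces $W=\overline{\pi(X)}$, that is, $c=0$. Hence $W\not\subset\overline{\pi(X)}$, and Theorem \ref{point} with $l=0$ gives the result.

Let now $\lambda\ge1$ and $l=\min(\lambda,s)$, so that $l\le e+1$. Put $X'=X\cap\pi^{-1}(W)$, and apply Lemma \ref{comb} to $X$, $X'$, $X\cap V(f_s)$ and $X'\cap V(f_s)$. Define
$$(G_1,\dots,G_l)=\begin{cases}(F_1,\dots,F_l)&\text{if }c=1,\\ (F_1,\dots,F_{l-1},f_s)&\text{if }c\ne1.\end{cases}$$
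The degrees are bounded by $(d_1,\dots,d_l)$ and $(d_1,\dots,d_{l-1},d_s)$ respectively, and in each case the product of these bounds is $D/\delta$.

Let $Z=X\cap V(G_1,\dots,G_l)$. We claim that $W\not\subset\overline{\pi(Z)}$. Otherwise $W\subset\overline{\pi(C)}$ for a component $C$ of $Z$, and in particular $\dim C\ge\dim W=e-\nu$. Since $W\not\subset Y$, we have $C\not\subset V(I)$. For $l=s$ the $G_i$ generate $I$, so necessarily $l=\lambda<s$. Lemma \ref{comb} now gives $\dim C\le e-\lambda$. If $c=0$, this is already a contradiction. If $c\ge1$, it shows that $\overline{\pi(C)}=W$, so $C\subset X'$. Applying the lemma again, we get
$$\dim C\le(e-1)-\nu\ \text{ if }c=1,\qquad \dim C\le(e-2)-(\nu-1)\ \text{ if }c\ge2.$$
Both contradict $\dim C\ge e-\nu$, and the claim follows.

Apply Theorem \ref{point} at a point $p\in W\setminus\overline{\pi(Z)}$. Each $G_i$ is a linear combination of polynomials $f_j$ with $d_j\le a_i$, so the resulting $\phi$ belongs to $E_D$.
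\end{proof}

\begin{re}
For $c\ge2$ we used only that $X'\cap V(f_s)$ has codimension at least two in $X$. So the bound $\delta N_\nu$ holds also for $c=1$ under this condition. For instance, let $X=\K^n$ and suppose that $f_s$ has no non-constant factor in $\K[x]$. Then relations of degree $N_{r+1}$, the bound of \cite{gj}, already define $Y$ outside a set of codimension two.
\end{re}

\begin{co}\label{cor}
(1) If $\pi$ is not constant on $X$, then $V(E_D)=Y$ for $D=\delta B_e$. If all fibres of $\pi|_X$ have codimension at least two, then $V(E_D)=Y$ for $D=\delta N_e$.

(2) If $X=\K^n$ and $D$ is given by one of the first three lines of \eqref{table}, then $V(E_D)\setminus Y$ has codimension greater than $c$ in $\K^m$.
\end{co}

\begin{proof}
For (1) take for $W$ any point outside $Y$. For (2) note that on $\K^n$ a variety $W$ of codimension $c$ has a preimage of codimension $c$, and $\nu=r+c$. Since $N_{r+1}\le B_{r+1}\le N_{r+2}\le N_{r+3}\le\cdots$, no $W\not\subset Y$ of codimension at most $c$ is contained in $V(E_D)$.
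\end{proof}

\section{A Koszul complex argument}

When $W$ is a point and $c\le1$, Theorem \ref{main} can be improved under a hypothesis on $X$ which holds for the affine space. In this section $e\ge1$, and the homogeneous coordinate ring $S$ of the projective closure of $X$ is Cohen--Macaulay. It has dimension $e+1$, and $x_0$ denotes the homogenizing variable.

We cut by one equation at a time, as in \cite{kol}. That the Koszul complex removes all loss from embedded components is the idea of \cite{lmsz}, where it is expressed dually, through Ext modules. For forms $G_1,\dots,G_i\in S$ of degrees $a_1,\dots,a_i$, let $K_i$ be their Koszul complex. Morphisms are taken in the derived category of graded $S$-modules.

\begin{lem}\label{van}
Let $H$ be a finitely generated graded $S$-module. Every morphism $H\to K_i$ is zero in each of the following cases:

(1) $\dim H<e+1-i$;

(2) $i=e+1$, $H$ has finite length, and $H$ vanishes in all degrees less than $\delta+\sum_j(a_j-1)$.
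\end{lem}

\begin{proof}
Filter $K_i$ by its terms $K_{i,j}$, $0\le j\le i$, which are free modules. It suffices to show that $\Ext^j(H,K_{i,j})_0=0$ for all $j$. Since $S$ is Cohen--Macaulay, $\Ext^j(H,S)=0$ for $j<e+1-\dim H$. This proves (1). In (2) it leaves only $j=e+1$, where $K_{i,j}=S(-a)$ with $a=\sum a_j$.

By induction on the length we may assume that $H=\K(-b)$ with $b\ge\delta+a-e-1$. Let $S'$ be the quotient of $S$ by a linear system of parameters. It has length $\delta$, so it vanishes in degrees $\ge\delta$. By \cite[Lemma 1.2.4]{bh}, $\Ext^{e+1}(\K,S)$ is the socle of $S'(e+1)$. Hence our group is a subspace of $S'_{b-a+e+1}=0$.
\end{proof}

\begin{theo}\label{cm}
If $S$ is Cohen--Macaulay and $D=\max(\delta N_e,\ \delta-1+\mu_e)$, then $V(E_D)=Y$ for every $m\ge0$.
\end{theo}

For $m=0$ this is the B\'ezout identity of \cite[Corollary 1.7]{lmsz}. For $X=\K^n$ and $m\le1$ it gives the last line of \eqref{table}.

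\begin{proof}
Fix $p\notin Y$. We need $\phi\in E_D$ with $\phi(p)\ne0$. By Theorem \ref{point} with $l=0$ we may assume that $p\in\overline{\pi(X)}$. Let $\Sigma$ be the multiplicative set of forms $\sigma\in\K[x_0,x]$ with $\sigma(1,p)\ne0$. A homogeneous prime $P\subset S$ misses $\Sigma$ exactly when $x_0\notin P$ and the affine variety $C\subset X$ defined by $P$ satisfies $p\in\overline{\pi(C)}$. If $P$ meets $\Sigma$ and $\dim S/P\ge1$, then
\begin{equation}\label{small}
P\text{ contains an element of }\Sigma\text{ of degree at most }\deg S/P.
\end{equation}
Indeed, take $x_0$ if $x_0\in P$. Otherwise apply Theorem \ref{point} to $C$ with $l=0$, and homogenize.

Apply Lemma \ref{comb} to $X\cap V(f_s)$ and put $l=\min(s,e+1)$. Let $G_1,\dots,G_l\in S$ be the homogenizations of $f_s,F_1,\dots,F_{l-1}$ in the degrees $(a_1,\dots,a_l)=(d_s,d_1,\dots,d_{l-1})$. It suffices to find an element of $\Sigma$ of degree at most $D$ in $(G_1,\dots,G_l)$, and then to set $x_0=1$. Define
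$$U_i=\{g\in S:\ \sigma g\in(G_1,\dots,G_i)\text{ for some }\sigma\in\Sigma\},\qquad\delta_i=\deg S/U_i,$$
with $\delta_i=0$ if $U_i=S$. Thus $U_0=0$ and $\delta_0=\delta$.

Let $P\supset(G_1,\dots,G_i)$ be a homogeneous prime which misses $\Sigma$. Since $p\notin Y$, its variety $C$ is not contained in $V(I)$, so $P$ has height at least $i$ by Lemma \ref{comb}. Consequently $G_1,\dots,G_i$ is a regular sequence in $S_P$ for each such $P$. It follows that all associated primes of $S/U_i$ have height $i$, and that $G_{i+1}$ lies in none of them. Moreover $U_s=S$ if $s\le e$, because $f_s,F_1,\dots,F_{s-1}$ generate $I$.

For $0\le i\le\min(s,e)$ we now construct $\sigma_i\in\Sigma$ of degree
\begin{equation}\label{bi}
b_i=\sum_{j=1}^i(a_j\delta_{j-1}-\delta_j)
\end{equation}
and a morphism $\theta_i:(S/U_i)(-b_i)\to K_i$ which on $H_0$ sends $1$ to the class of $\sigma_i$ in $S/(G_1,\dots,G_i)$. We start with $\sigma_0=1$ and the identity of $S$.

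Suppose that $\theta_{i-1}$ is given, and put $R_i=S/(U_{i-1},G_i)$. Tensor $\theta_{i-1}$ with the Koszul complex of $G_i$. Since $G_i$ is a non-zerodivisor on $S/U_{i-1}$, we get a morphism
$$\theta_i':R_i(-b_{i-1})\to K_i,$$
which on $H_0$ sends $1$ to $\sigma_{i-1}$. Let $H\subset R_i$ be the largest submodule of dimension less than $e+1-i$. By Lemma \ref{van}(1), $\theta'_i$ vanishes on $H(-b_{i-1})$, so it factors through $(R_i/H)(-b_{i-1})$. The image of $H$ in $S/U_i$ is zero, and so we have an exact sequence
$$0\to Q\to R_i/H\to S/U_i\to0.$$
Here $Q$ is $\Sigma$-torsion, its associated primes $P$ have dimension $e+1-i\ge1$, and
$$\sum_P\operatorname{length}(Q_P)\deg S/P=a_i\delta_{i-1}-\delta_i.$$
As $Q$ embeds in $\bigoplus_PQ_P$, it is annihilated by $\prod_PP^{\operatorname{length}(Q_P)}$. By \eqref{small}, after multiplying by a power of $x_0$ if necessary, we find $\sigma\in\Sigma$ of degree $a_i\delta_{i-1}-\delta_i$ with $\sigma Q=0$. Multiplication by $\sigma$ defines a map $(S/U_i)(-b_i)\to(R_i/H)(-b_{i-1})$. Composing it with the factorization of $\theta'_i$ gives $\theta_i$, with $\sigma_i=\sigma\sigma_{i-1}$.

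We have $b_i+\delta_i=b_{i-1}+a_i\delta_{i-1}\le a_i(b_{i-1}+\delta_{i-1})$, and hence
$$b_i\le\delta a_1\cdots a_i\le\delta N_e\le D.$$
If $s\le e$, the source of $\theta_s$ is zero. Then $\sigma_s\in(G_1,\dots,G_s)$ and we are done.

If $s>e$, form $\theta'_{e+1}:R_{e+1}(-b_e)\to K_{e+1}$ as above. Its source has finite length, and $D\ge\delta-1+\mu_e=\delta+\sum_{j=1}^{e+1}(a_j-1)$. By Lemma \ref{van}(2), $\theta'_{e+1}$ vanishes on the submodule of elements of degree at least $D$. Therefore $x_0^{D-b_e}\sigma_e\in(G_1,\dots,G_{e+1})$.
\end{proof}

\begin{re}\label{open}
Without the Cohen--Macaulay hypothesis, we do not know whether the bound of Theorem \ref{cm} holds at a point $W$ with $c\le1$. For $c=1$, Theorem \ref{main} gives $\delta B_e$, which equals $\delta N_e$ when $s\le e$ or $d_e=d_s$. For $m=0$ and $s>e$ the question is that of the sharp Nullstellensatz on an arbitrary variety, where \cite{jel} gives $2\delta N_e-1$.
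\end{re}

\section{Sharpness}

In this section we show that none of the values in \eqref{table} can be lowered.

\begin{theo}\label{sharp}
Let $k$ be infinite, $X=\K^n$, $r\ge1$, $0\le c\le m$, $s\ge2$ and $d_1\ge\dots\ge d_s\ge1$. There are polynomials $f_j$ of degrees $d_j$ and a linear variety $W\not\subset Y$ of codimension $c$ such that all elements of $E_D$ vanish on $W$ whenever $D$ is less than the value in \eqref{table}.
\end{theo}

\begin{proof}
We use four examples. In each we assume that some $\phi\in E_D$ is non-zero on $W$, and we bound $D$ from below.

(A) \emph{The bound $N_{r+c}$, for $r+c\ge2$.} We use the example of Masser--Philippon and Lazard--Mora, in the form given in \cite{kol}. Let $l=\min(s,r+c)$. Choose distinct variables $z_1,\dots,z_{l-1}$ among $x_1,\dots,x_c,y_2,\dots,y_r$, and put $z_l=1$. The polynomials
$$f_i=z_iy_1^{d_i-1}-z_{i+1}^{d_i}\quad(i<l),\qquad f_j=z_1^{d_j}\quad(j\ge l)$$
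have no common zero, so $Y=\emptyset$. Consider the curve
$$y_1=\tau^{-1},\qquad z_i=\tau^{d_i\cdots d_{l-1}-1}\quad(i<l),$$
on which $x_{c+1},\dots,x_m$ are constants and all remaining variables are zero. Let $W$ be obtained by fixing $x_1,\dots,x_c$ at their values for $\tau=0$. We can choose the constants so that $\phi$ is non-zero at $\tau=0$. On the curve $f_1,\dots,f_{l-1}$ vanish, so $\phi=gz_1^{d_s}$ there, with $\deg g\le D-d_s$. Now $z_1^{d_s}$ vanishes at $\tau=0$ to order $N_{r+c}-d_s$, and $g$ has a pole of order at most $\deg g$. Thus $D\ge N_{r+c}$.

(B) \emph{The bound $N_{r+1}$, for $c=0<m$.} Let $l=\min(s,r+1)$ and $(z_1,\dots,z_l)=(y_1,\dots,y_{l-1},x_1)$. Put
$$f_i=z_i-z_{i+1}^{d_i}\quad(i<l),\qquad f_j=y_1^{d_j}\quad(j\ge l).$$
Then $I\cap k[x]=(x_1^{N_{r+1}})$, so $D\ge N_{r+1}$.

(C) \emph{The bound $B_{r+1}$, for $c=1<m$.} If $s\le r+1$, then $B_{r+1}=N_{r+1}$ and (A) applies. Otherwise take $f_1,\dots,f_{r+1}$ from (B) for the degrees $d_1,\dots,d_{r+1}$, and put $f_j=x_2^{d_j}$ for $j>r+1$. Then $I\cap k[x]=(x_1^{B_{r+1}},x_2^{d_s})$. For $W=V(x_2)$ we get $D\ge B_{r+1}$.

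(D) \emph{The bound $\mu_n$, for $m=0$ and $s>n$.} For $i\le n$ let $f_i\in k[y_i]$ have $d_i$ distinct roots in $k$, and let $\Gamma=V(f_1,\dots,f_n)$. Let $f_s$ be general of degree $d_s$, and let the other $f_j$ be multiples of $f_s$. We may take $\phi=1$, and then $1=gf_s$ on $\Gamma$ with $\deg g\le D-d_s$. Reduce $g$ modulo $f_1,\dots,f_n$, which does not raise its degree. By Lagrange interpolation, the coefficient of $\prod y_i^{d_i-1}$ in the result is
$$\sum_{\gamma\in\Gamma}\frac1{f_s(\gamma)\prod_if_i'(\gamma_i)}.$$
The values $f_s(\gamma)$ are pairwise non-proportional linear forms in the coefficients of $f_s$, so this sum is non-zero for general $f_s$. Hence $D\ge d_s+\sum_{i=1}^n(d_i-1)=\mu_n$.

These examples cover the first three lines of \eqref{table}. For the last line, note that $\mu_n\le N_n$ if $s\le n$, and $N_1\le\mu_1$. So (A) and (D) settle the case $m=0$. For $m=c=1$ we have $n\ge2$, and by (A) it remains to treat the case $\mu_n>N_n$, in which $s>n$. Put $d'=d_s$ if $n=2$, and $d'=d_2$ if $n\ge3$. Expanding $N_n$ as a product of factors $1+(d_i-1)$ gives
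$$N_n\ge\mu_n-(d_n-1)+(d_1-1)(d'-1).$$
So $\mu_n>N_n$ forces $d'=1<d_n$, that is, $n=2$ and $d_s=1$. In this case take $f_1,f_2\in k[y_1]$ from (D) with one variable, $f_j=x_1^{d_j}$ for $j\ge3$, and $W=\{0\}$. Setting $x_1=0$ gives $D\ge d_1+d_2-1=\mu_2$.
\end{proof}

\begin{re}
The three bounds of Theorem \ref{main} are attained for every $\delta$ as well. Add one more variable $y_0$ to be eliminated. In (A) take the hypersurface $X=V(y_0y_1^{\delta-1}-z_1^\delta)$ and replace the generators $z_1^{d_j}$ by $y_0^{d_j}$. In (B) and (C) take $X=V(y_0-y_1^\delta)$ and replace the generators $y_1^{d_j}$ by $y_0^{d_j}$. The numbers $c$ and $\nu$ do not change, and the same computations multiply each lower bound by $\delta$.
\end{re}

\end{document}
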